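\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\dd}{\,\mathsf{d}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\Op}{\mathsf{H}^\Lambda_\omega}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\ov}{\overline}
\newcommand{\ocr}{\omega_{\rm cr}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem*{thmA}{Theorem A}
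\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{openA}{Open Question A}
\newtheorem*{openB}{Open Question B}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Optimal conditions for absence of bound states]
{Optimal conditions for absence of bound states for $\delta'$-interactions on non-closed curves in $\dR^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subset\dR^2$ be a non-closed Lipschitz curve, bounded or unbounded. We characterise the attractive $\delta'$-interactions on $\Lambda$ that produce no negative spectrum by means of a positive kernel built from the Riemann map of the complement of $\Lambda$. For every curve this gives strictly positive majorants for the interaction strength which cannot be increased anywhere. The majorant found by Jex and Lotoreichik for monotone curves is shown to be optimal exactly when the curve is unbounded; for a bounded curve it becomes optimal after division by a harmonic measure. We also determine the threshold, up to absolute constants, by a purely metric formula. For a curve of length $L$ and chord-arc constant $k$ the critical constant strength is at least $(4\pi kL)^{-1}$, and the order in $k$ is sharp. For a line segment the critical strength is identified exactly.
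\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Schr\"odinger operator $\Op$ in $L^2(\dR^2)$ with a $\delta'$-interaction of strength $\omega\in L^\infty(\Lambda;\dR)$ on a non-closed Lipschitz curve $\Lambda$. It is the self-adjoint operator associated with the quadratic form
\begin{equation}\label{form}
 H^1(\dR^2\setminus\Lambda)\ni u\mapsto
 \int_{\dR^2}|\nabla u|^2\dd A-\int_\Lambda\omega\,|[u]|^2\dd s,
\end{equation}
where $[u]$ is the jump of $u$ across $\Lambda$. The curve is parametrized by arc length, $\lambda\colon(0,L)\to\dC\simeq\dR^2$. It joins a point $a$ to a point $b\neq a$, with $b=L=\infty$ if it is unbounded. We regard functions on $\Lambda$ as functions of $s\in(0,L)$.

Our aim is to decide for which $\omega$ the operator $\Op$ has no negative spectrum. By a \emph{weight} we mean a measurable function $W\colon(0,L)\to[0,\infty)$. We call $W$ \emph{admissible} if $\Op\ge0$ for all bounded $\omega\le W$. An admissible weight $W$ is \emph{optimal} if every admissible $W'\ge W$ equals $W$ almost everywhere. For bounded $\Lambda$ we write $\ocr(\Lambda)$ for the largest constant $\omega$ such that $\Op\ge0$.

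Jex and Lotoreichik \cite[Thm.~A]{JL} proved that for a \emph{monotone} piecewise-$C^1$ curve $\Lambda=\{a+re^{\ii\varphi(r)}\colon 0<r<R\}$ the weight
\begin{equation}\label{WJL}
 W_0(r)=\frac{1}{2\pi r\sqrt{1+(r\varphi'(r))^2}}
\end{equation}
is admissible. They deduced $\ocr>0$ for bounded images of such curves under linear fractional transformations (LFTs) \cite[Thm.~B]{JL}. They also asked for the value of $\ocr$ for a segment, and whether $\ocr>0$ for all sufficiently smooth bounded curves. The second question was settled by Dauge, Jex and Lotoreichik \cite[Thm.~2.2]{DJL}, in every dimension. In the plane their theorem says that $C/\min\{s,L-s\}$ is admissible for some $C=C(\Lambda)>0$. This constant involves a trace constant and a Neumann eigenvalue of a slit domain, and is not estimated in terms of the curve. To our knowledge these are the strongest results available, and neither addresses optimality.

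The main object of our approach is the following kernel. Let $\Phi$ map $\hC\setminus\ov\Lambda$ conformally onto the upper half-plane, with $a\mapsto0$ and $b\mapsto\infty$. The two faces of $\lambda(s)$ go to points $p(s)>0$ and $-q(s)<0$. We set
\begin{equation}\label{K}
 K(s,t):=\frac1\pi\log\frac{(p(s)+q(t))\,(p(t)+q(s))}{|p(s)-p(t)|\,|q(s)-q(t)|}>0
\end{equation}
and $(Km)(s):=\int_0^LK(s,t)m(t)\dd t$. The first main result, contained in Theorems~\ref{thm:crit} and~\ref{thm:weights}, needs no assumption on the shape of $\Lambda$.

\begin{thmA}
A weight $W$ is admissible if and only if the integral operator with kernel $\sqrt{W(s)}K(s,t)\sqrt{W(t)}$ has norm at most $1$ in $L^2(0,L)$. For every weight $m>0$ with $\int_0^L m\,Km\dd s<\infty$, the strictly positive weight $m/Km$ is admissible and optimal. Such $m$ exist for every $\Lambda$, and $m\equiv1$ can be taken if $\Lambda$ is bounded.
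\end{thmA}

For monotone curves an optimal weight can be written in closed form. The next statement is a special case of Theorem~\ref{thm:mono}, which also covers images under LFTs.

\begin{thmB}
Let $\Lambda$ be monotone. If $\Lambda$ is unbounded, then $W_0$ in \eqref{WJL} is optimal. If $\Lambda$ is bounded, let $h(r)\in(0,1)$ be the mass that the equilibrium measure of $\ov\Lambda$ assigns to $\{|z-a|\ge r\}$. Then the strictly larger weight
\[
 \frac{1}{2\pi r\,h(r)\sqrt{1+(r\varphi'(r))^2}}
\]
is admissible and optimal.
\end{thmB}

At the cost of absolute constants, the Riemann map can be removed from the criterion. The map $\Theta(z):=\log\frac{z-a}{z-b}$, or $\log(z-a)$ if $b=\infty$, takes $\hC\setminus\{a,b\}$ onto the flat cylinder $X:=\dC/2\pi\ii\dZ$. Put $\gamma:=\Theta\circ\lambda$. For $\zeta\in X$ off the curve $\gamma$, let $\delta(\zeta)$ be its distance to $\gamma$. Let $I(\zeta)$ be the smallest interval containing all $s$ with $\dist(\zeta,\gamma(s))\le2\delta(\zeta)$. For $\omega\ge0$ and $\mathsf{d}\mu=\omega\dd s$ define
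\begin{equation}\label{B}
 B(\omega):=\sup_J\frac1{\mu(J)}\int_{\{\zeta\,:\,I(\zeta)\subset J\}}
 \frac{\mu(I(\zeta))^2}{\delta(\zeta)^2}\dd A(\zeta),
\end{equation}
where $J$ runs over the compact subintervals of $(0,L)$ with $\mu(J)>0$. The following is proved in Theorem~\ref{thm:metric}.

\begin{thmC}
There is an absolute constant $C_0$ such that, for every $\Lambda$ and every bounded $\omega\ge0$, the operator $\Op$ is non-negative if $B(\omega)\le1/13$ and has negative spectrum if $B(\omega)>C_0$.
\end{thmC}

Our last result, Theorem~\ref{thm:chord}, makes the planar inequality of \cite{DJL} explicit. It uses the chord-arc constant $k:=\sup_{s\ne t}|s-t|/|\lambda(s)-\lambda(t)|$, which is finite for every bounded Lipschitz curve.

\begin{thmD}
If $k<\infty$, then the weight $(8\pi ks)^{-1}$ is admissible. If $\Lambda$ is bounded, then $L/(16\pi k\,s(L-s))$ is admissible, and hence
\[
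 \ocr(\Lambda)\ge\frac1{4\pi kL}.
\]
For every $k\ge1$ there is a curve with chord-arc constant $k$ and $\ocr\le\frac{3\pi}{2kL}$.
\end{thmD}

For a segment we obtain $\ocr=E_1/L$, where $E_1=1.15777\ldots$ is the lowest Dirichlet eigenvalue of $(-\mathsf{d}^2/\mathsf{d}x^2)^{1/2}$ on $(-1,1)$; see Proposition~\ref{prop:segment}. This answers \cite[Open Question~A]{JL}. In all these results, $\Op\ge0$ implies $\sigma(\Op)=[0,+\infty)$ if $\dR^2\setminus\Lambda$ contains arbitrarily large discs \cite[Sec.~3.2]{JL}.

The proofs pass from the jump of a function to the boundary values of a conjugate function, which are the same on both faces of $\Lambda$. Douglas' formula \cite{Do} then represents $K$ as a positive superposition of indicator functions of intervals. This positivity makes Schur's test, capacity estimates and maximal functions applicable.

Operators with $\delta'$-interactions on closed hypersurfaces were studied in \cite{BLL,BEL}, and on non-closed ones in \cite{JL,MPS,DJL}. For straight curves the problem reduces to the half-Laplacian; cf.~\cite{BK}. In that case the inverse of the hypersingular operator \cite{JN} and the sharp Hardy constant on the half-line \cite{BD} are known, and $K$ extends this inverse to arbitrary arcs. Building weights from positive solutions and proving optimality by null sequences are ideas of criticality theory; our term ``optimal'' corresponds to ``critical'' in \cite{DFP}. Conditions such as \eqref{B} are modelled on the testing conditions for Carleson measures of the Dirichlet space \cite{KS,ARSW}.

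Section~\ref{sec:prelim} fixes the setting. The kernel is analysed in Section~\ref{sec:kernel}, and Theorems A--D are proved in Section~\ref{sec:main}. Section~\ref{sec:open} contains remarks and open questions. Two routine lemmas are proved in Appendix~\ref{app}.

\subsection*{Notations}
We write $\hC$ for the Riemann sphere, $\dH$ for the upper half-plane, $D_r(z)$ for an open disc and $\mathsf{d}A$ for area. We put $\Lambda_{\le s}:=\lambda([0,s])$ and $\Lambda_{\ge t}:=\lambda([t,L])$, where $\lambda(0)=a$ and $\lambda(L)=b$, and $\ov\Lambda:=\lambda([0,L])$. The Dirichlet integral of $u$ over $\dC\setminus\ov\Lambda$ is denoted by $\cE[u]$.

\section{Preliminaries}\label{sec:prelim}

Here we describe the class of curves, transplant functions to the half-plane, and state a one-dimensional embedding theorem.

\subsection{Curves and Sobolev spaces}

We work throughout in the setting of \cite[Sec.~2.1]{JL}.

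\begin{hyp}\label{hyp}
The sets $\Omega_+$ and $\Omega_-=\dR^2\setminus\ov{\Omega_+}$ are Lipschitz domains in the sense of \cite[Ch.~VI]{St}, and $\Omega_+$ is simply connected. The curve $\Lambda$ is an open subarc of their common boundary $\Sigma$. It is either bounded with two distinct endpoints or unbounded with one endpoint.
\end{hyp}

Let $\cD(\ov{\Omega_\pm})$ consist of the restrictions to $\Omega_\pm$ of functions in $C_0^\infty(\dR^2)$. Let $F_\Lambda$ be the set of $u\in\cD(\ov{\Omega_+})\oplus\cD(\ov{\Omega_-})$ without jump on $\Sigma\setminus\Lambda$. The space $H^1(\dR^2\setminus\Lambda)$ is the closure of $F_\Lambda$ in $H^1(\Omega_+)\oplus H^1(\Omega_-)$. By \cite[Prop.~3.1]{JL}, the form \eqref{form} is closed and semibounded, and $F_\Lambda$ is a core for it.

\subsection{The Riemann map}

The domain $\Omega:=\hC\setminus\ov\Lambda$ is simply connected. By Carath\'eodory's theory \cite[Ch.~2]{P}, the inverse of a conformal map $\Phi\colon\Omega\to\dH$ extends continuously to the closure $\ov\dH\subset\hC$. Each endpoint of $\Lambda$ has one preimage and every other point of $\Lambda$ has two. With the normalization of the introduction, $p$ and $q$ are increasing homeomorphisms of $(0,L)$ onto $(0,\infty)$. The number $e^{\pi K(s,t)}$ is a cross ratio of $-q(t),-q(s),p(s),p(t)$. Hence $K$ does not depend on the choice of $\Phi$, and it is unchanged when $\lambda$ is composed with an LFT.

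Let $\cV$ be the space of $u\in H^1_{\rm loc}(\Omega)$ with $\cE[u]<\infty$ for which $v:=u\circ\Phi^{-1}$ extends continuously to $\ov\dH$. For $u\in\cV$ put
\[
 [u](s):=v(p(s))-v(-q(s)).
\]
We have $F_\Lambda\subset\cV$, and on $F_\Lambda$ this is the usual jump up to an irrelevant sign. Fix an LFT of $\dH$ onto the unit disc. Let $\cP\subset\cV$ consist of the functions that become harmonic polynomials when transplanted to the disc.

\begin{lem}\label{lem:approx}
Let $0\le\omega\in L^\infty(0,L)$. If $\int_0^L\omega|[u]|^2\dd s>\cE[u]$ for some $u\in\cP$, then $\Op$ has negative spectrum.
\end{lem}

\subsection{An embedding on the line}

The next lemma is a version of Carleson's embedding theorem.

\begin{lem}\label{lem:carleson}
Let $\mathsf{d}\mu=\omega\dd s$ with $0\le\omega\in L^\infty(0,L)$, and let $\nu$ be a Borel measure on the set of compact subintervals of $(0,L)$. Put
\[
 B_\nu:=\sup_J\frac1{\mu(J)}\int_{\{I\subset J\}}\mu(I)^2\dd\nu(I),\qquad
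 C_\nu:=\sup_{\phi}\int\Big(\int_I\phi\dd\mu\Big)^2\dd\nu(I),
\]
where $J$ is as in \eqref{B} and $\phi\ge0$ satisfies $\int\phi^2\dd\mu\le1$. Then $B_\nu\le C_\nu\le(1+\sqrt2)^2B_\nu$.
\end{lem}

Both lemmas are proved in Appendix~\ref{app}.

\section{The kernel $K$}\label{sec:kernel}

In this section we show that $K$ gives the best constant in the inequality for the jump. We then bound $K$ pointwise and compare it with a metric quantity. For measurable $f,g\ge0$ and a weight $W$ we put
\begin{gather*}
 \frk[f,g]:=\int_0^Lf\,Kg\dd s,\qquad \frk[g]:=\frk[g,g],\\
 \beta(W):=\sup\Big\{\frk[W\phi]\colon\phi\ge0,\ \int_0^LW\phi^2\dd s\le1\Big\}.
\end{gather*}
Thus $\beta(W)\in[0,\infty]$ is the operator norm in Theorem~A. By monotone convergence, $\beta$ is monotone and continuous along increasing sequences, and it suffices to use bounded, compactly supported $\phi$.

\subsection{The best constant in the jump inequality}

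For $\xi\in\dR\setminus\{0\}$ define $s(\xi)$ by $\lambda(s(\xi))=\Phi^{-1}(\xi)$. For $g\in L^1(0,L)$ let $G(s):=\int_0^sg$. Let $U_g$ be the Poisson integral of $\xi\mapsto G(s(\xi))$, composed with $\Phi$. Then $U_g$ is continuous on $\hC$, harmonic in $\Omega$, and $U_g(\lambda(s))=G(s)$. Finally, let $\nu_\Lambda$ be the image of the measure $\mathsf{d}\xi\dd\xi'/(2\pi|\xi-\xi'|^2)$ under the map that sends $(\xi,\xi')$ to the interval with endpoints $s(\xi)$ and $s(\xi')$.

\begin{lem}\label{lem:douglas}
For measurable $f,g\ge0$,
\begin{equation}\label{rep}
 \frk[f,g]=\int\Big(\int_If\Big)\Big(\int_Ig\Big)\dd\nu_\Lambda(I).
\end{equation}
For complex $g\in L^1(0,L)$ we have $\cE[U_g]\le\frk[|g|]$, with equality if $g\ge0$. Moreover,
\begin{equation}\label{dual}
 \cE[U_g]=\sup\Big\{\Big|\int_0^Lg\,[u]\dd s\Big|^2\colon u\in\cV,\ \cE[u]\le1\Big\},
\end{equation}
and $\cV$ may be replaced here by $\cP$. The value $+\infty$ is allowed throughout.
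\end{lem}

\begin{proof}
Let $s<t$. An interval contains $s$ and $t$ when one of $\xi,\xi'$ lies in $[-q(s),p(s)]$ and the other lies outside $(-q(t),p(t))$. Therefore
\[
 \nu_\Lambda\{I\colon s,t\in I\}
 =\frac1\pi\int_{-q(s)}^{p(s)}\Big(\frac1{p(t)-\xi}+\frac1{\xi+q(t)}\Big)\dd\xi=K(s,t),
\]
and Tonelli's theorem gives \eqref{rep}. By conformal invariance and Douglas' formula,
\[
 \cE[U_g]=\frac1{2\pi}\iint_{\dR^2}\frac{|G(s(\xi))-G(s(\xi'))|^2}{|\xi-\xi'|^2}\dd\xi\dd\xi'
 =\int\Big|\int_Ig\Big|^2\dd\nu_\Lambda(I).
\]
This proves the second claim.

To prove \eqref{dual}, transplant $u\in\cV$ and $U_g$ to the unit disc. Call their boundary values $f$ and $\widetilde G$, with Fourier coefficients $f_n$ and $\widetilde G_n$. Both functions are continuous, and $\widetilde G$ has bounded variation. The two faces of $\Lambda$ are traversed in opposite directions, so
\[
 \int_0^Lg\,[u]\dd s=\int_0^{2\pi}f\dd\widetilde G
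 =-2\pi\ii\lim_{N\to\infty}\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)n f_n\widetilde G_{-n}
\]
by Fej\'er's theorem. We have $\cE[U_g]=2\pi\sum|n||\widetilde G_n|^2$. By Dirichlet's principle $\cE[u]\ge2\pi\sum|n||f_n|^2$, with equality on $\cP$. The Cauchy--Schwarz inequality gives ``$\ge$'' in \eqref{dual}. For the converse, take $u\in\cP$ with $f_n$ proportional to $\operatorname{sgn}(n)\ov{\widetilde G_{-n}}$ for $|n|\le N$ and $f_n=0$ otherwise, and let $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:best}
For $0\le\omega\in L^\infty(0,L)$,
\[
 \beta(\omega)=\sup\Big\{\int_0^L\omega|[u]|^2\dd s\colon u\in\cV,\ \cE[u]\le1\Big\},
\]
and $\cV$ may be replaced by $\cP$.
\end{prop}

\begin{proof}
The integral $\int\omega|[u]|^2$ is the supremum of $|\int\omega\phi[u]|^2$ over bounded, compactly supported $\phi$ with $\int\omega|\phi|^2\le1$. Interchange the two suprema and use \eqref{dual}. The result is $\sup_\phi\cE[U_{\omega\phi}]$, which equals $\beta(\omega)$ by Lemma~\ref{lem:douglas}.
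\end{proof}

\subsection{Pointwise bounds}

For the ray $(0,\infty)$ we have $p(s)=q(s)=\sqrt s$, so its kernel is
\[
 K_0(s,t)=\frac4\pi\artanh\sqrt{s/t},\qquad s<t.
\]
For disjoint continua $A_0,A_1\subset\hC$, let $\capa(A_0,A_1)$ be the infimum of the Dirichlet integrals of continuous $H^1$-functions on $\hC$ equal to $j$ on $A_j$. The function $\vartheta(\kappa):=\capa([0,\kappa^2],[1,\infty])$ is strictly increasing on $(0,1)$. The classical estimate for the Teichm\"uller ring \cite[Ch.~4]{A} reads
\begin{equation}\label{teich}
 \vartheta(\kappa)\ge\frac{2\pi}{\log(16/\kappa^2)}.
\end{equation}

\begin{lem}\label{lem:compare}
Let $s<t$.
\begin{enumerate}
\item[\rm(i)] If $\capa(\Lambda_{\le s},\Lambda_{\ge t})\le\vartheta(\kappa)$, then $K(s,t)\le\frac4\pi\artanh\kappa$.
\item[\rm(ii)] If an LFT image of the ring $\{1<|z|<e^\Delta\}$, $\Delta>\log16$, separates $\Lambda_{\le s}$ from $\Lambda_{\ge t}$, then $K(s,t)\le\frac4\pi\artanh(4e^{-\Delta/2})$.
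\item[\rm(iii)] If $\Lambda$ has chord-arc constant $k<\infty$, then $K(s,t)\le4kK_0(s,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $M$ be the infimum of $\cE[u]$ over those $u\in\cV$ that equal $0$ on both faces of $\Lambda_{\le s}$ and $1$ on both faces of $\Lambda_{\ge t}$. Clearly $M\le\capa(\Lambda_{\le s},\Lambda_{\ge t})$. By conformal invariance, $M$ depends only on the cross ratio $e^{\pi K(s,t)}$.

Write $K(s,t)=\frac4\pi\artanh\kappa_1=K_0(\kappa_1^2,1)$. Then $M$ can be computed for the ray with $s=\kappa_1^2$ and $t=1$. There the even reflection of the upper or of the lower half of a competitor for $M$ is a competitor for $\vartheta(\kappa_1)$. Hence $\vartheta(\kappa_1)\le M\le\vartheta(\kappa)$, and $\kappa_1\le\kappa$.

(ii) The capacity is at most $2\pi/\Delta$, which is at most $\vartheta(4e^{-\Delta/2})$ by \eqref{teich}.

(iii) Give the simply connected domain $\hC\setminus\Lambda_{\ge t}$ its hyperbolic metric of curvature $-1$. By Schwarz's lemma its density at $z$ is at most $2/\dist(z,\Lambda_{\ge t})$. So the hyperbolic length $\ell$ of $\Lambda_{\le s}$ satisfies
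\[
 \ell\le\int_0^s\frac{2k}{t-\sigma}\dd\sigma=4k\ell_0,\qquad\ell_0:=\frac12\log\frac t{t-s}.
\]
In $\dC\setminus[1,\infty)$ the interval $[0,\kappa^2]$ is a geodesic of length $-\frac12\log(1-\kappa^2)$. Choose $\kappa$ so that this length is $\ell$. Parametrization by hyperbolic arc length gives a homeomorphism of $[0,\kappa^2]$ onto $\Lambda_{\le s}$ that does not increase hyperbolic distances.

The Green function of a simply connected domain is $\log\coth(d/2)$, which decreases with the hyperbolic distance $d$. Hence the homeomorphism does not decrease the Green energy of any probability measure. The capacity equals $2\pi$ divided by the minimal Green energy \cite[Sec.~II.5]{ST}, so $\capa(\Lambda_{\le s},\Lambda_{\ge t})\le\vartheta(\kappa)$.

By (i), $K(s,t)\le\frac4\pi\psi(\ell)$, where $\psi(\ell):=\artanh\sqrt{1-e^{-2\ell}}=\arcosh e^\ell$. As the inverse of $\log\cosh$, the function $\psi$ is increasing and concave, and $\psi(0)=0$. Thus $\psi(\ell)\le4k\psi(\ell_0)=4k\artanh\sqrt{s/t}$.
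\end{proof}

\subsection{A metric counterpart of $\frk$}

Recall $X$, $\gamma$, $\delta$ and $I(\zeta)$ from the introduction. The real part of $\gamma(s)$ tends to $-\infty$ as $s\to0$ and to $+\infty$ as $s\to L$. Hence $\delta\le\pi$, and $I(\zeta)$ is a compact subinterval of $(0,L)$. For $g\ge0$ put
\[
 Q[g]:=\int_X\Big(\int_{I(\zeta)}g\Big)^2\frac{\mathsf{d}A(\zeta)}{\delta(\zeta)^2}.
\]

\begin{lem}\label{lem:metric}
There is an absolute constant $C_0$ such that
\[
 (\log2)^2\,\frk[g]\le Q[g]\le C_0\,\frk[g]
\]
for all bounded $g\ge0$ with compact support in $(0,L)$.
\end{lem}

\begin{proof}
We transplant functions to $X$ by $\Theta$, which preserves Dirichlet integrals.

\emph{Step 1.} For the first inequality we construct a Whitney-type extension of $G$. Let $d_-(\zeta,t)$ and $d_+(\zeta,t)$ be the distances from $\zeta$ to $\gamma((0,t])$ and to $\gamma([t,L))$. Then $\min d_\pm=\delta$, and $t\in I(\zeta)$ exactly when $\max d_\pm\le2\delta$. For $\zeta\neq\gamma(t)$, let $\chi_t(\zeta)$ be the number $\frac12(1+\log_2(d_-/d_+))$ truncated to $[0,1]$. Put
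\[
 U(\zeta):=\int_0^Lg(t)\chi_t(\zeta)\dd t.
\]
The value $\chi_t(\gamma(s))$ is $1$ for $t<s$ and $0$ for $t>s$. So $U(\gamma(s))=G(s)$, and $U$ is continuous by dominated convergence. Since $\delta\le\pi$ and $g$ has compact support, $U$ is constant near each end of $X$.

Off $\gamma$, the functions $\chi_t$ are locally Lipschitz, uniformly in $t$. Almost everywhere, $\nabla\chi_t(\zeta)=0$ unless $t\in I(\zeta)$, and
\[
 |\nabla\chi_t|\le\frac{1}{2\log2}\Big(\frac1{d_-}+\frac1{d_+}\Big)\le\frac1{\delta\log2}.
\]
Thus $|\nabla U|\le(\delta\log2)^{-1}\int_{I(\zeta)}g$. Lemma~\ref{lem:douglas} and Dirichlet's principle give $\frk[g]=\cE[U_g]\le\cE[U]\le(\log2)^{-2}Q[g]$.

\emph{Step 2.} For the second inequality, lift $U_g$ to a $2\pi\ii$-periodic function $V$ on $\dC$. Fix $\zeta$ off the lifts of $\gamma$, with $0\le\operatorname{Im}\zeta<2\pi$. Write $\delta=\delta(\zeta)$ and $I(\zeta)=[s_1,s_2]$.

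Each of $\gamma((0,s_1])$ and $\gamma([s_2,L))$ has an unbounded lift that meets $\ov{D_{2\delta}(\zeta)}$. We have $V\le G(s_1)$ on the first lift and $V\ge G(s_2)$ on the second. Both lifts meet every circle $\partial D_r(\zeta)$ with $r>2\delta$. Since $\gamma$ is locally rectifiable, almost every such circle meets the lifts of $\gamma$ in a finite set. On such a circle $V$ is continuous, and it is smooth off that set. Hence
\[
 2\int_{I(\zeta)}g\le\int_{\partial D_r(\zeta)}|\nabla V|\dd s.
\]
Integration over $r\in(2\delta,4\delta)$ gives
\[
 \frac1\delta\int_{I(\zeta)}g\le\frac1{4\delta^2}\int_{D_{4\delta}(\zeta)}|\nabla V|\dd A
 \le4\pi\,\mathsf{M}\big(\mathbf 1_S|\nabla V|\big)(\zeta).
\]
Here $\mathsf M$ is the Hardy--Littlewood maximal operator, and $S=\{-4\pi<\operatorname{Im}\zeta<6\pi\}$ consists of five periods. Squaring and integrating, we obtain $Q[g]\le C_0\cE[U_g]$ with $C_0:=80\pi^2\|\mathsf M\|^2_{L^2\to L^2}$.
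\end{proof}

\section{Non-negativity of $\Op$}\label{sec:main}

We now prove the main results, starting with the general criterion and then turning to its geometric consequences.

\subsection{The criterion and optimal weights}

\begin{thm}\label{thm:crit}
Let $0\le\omega\in L^\infty(0,L)$. Then $\Op\ge0$ if and only if $\beta(\omega)\le1$. A weight $W$ is admissible if and only if $\beta(W)\le1$. For bounded $\Lambda$ we have $\ocr(\Lambda)=1/\beta(1)$.
\end{thm}

\begin{proof}
If $\beta(\omega)\le1$, then by Proposition~\ref{prop:best} the form \eqref{form} is non-negative on its core $F_\Lambda\subset\cV$. If $\beta(\omega)>1$, the same proposition provides $u\in\cP$ to which Lemma~\ref{lem:approx} applies. The form decreases as $\omega$ increases, so $W$ is admissible exactly when $\beta(\min\{W,n\})\le1$ for all $n$. This is equivalent to $\beta(W)\le1$. The last claim follows from the homogeneity of $\beta$.
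\end{proof}

\begin{thm}\label{thm:weights}
Let $m$ be a weight, not almost everywhere zero, such that $Km<\infty$ almost everywhere. Then $W:=m/Km$ is admissible. It is optimal if there are measurable $\chi_n\colon(0,L)\to[0,1]$ with $\chi_n\to1$ pointwise, $\int\chi_n^2\,m\,Km\dd s<\infty$, and
\begin{equation}\label{null}
 \iint K(s,t)\,m(s)m(t)\,(\chi_n(s)-\chi_n(t))^2\dd s\dd t\to0 .
\end{equation}
In particular, $W$ is optimal if $\frk[m]<\infty$. For every $\Lambda$ there is a weight $m>0$ with $\frk[m]<\infty$, and $\frk[1]<\infty$ if $\Lambda$ is bounded.
\end{thm}

\begin{proof}
\emph{Step 1.} Put $f:=Km>0$. For $\phi\ge0$ and $\psi:=\phi/f$, the inequality $2\psi(s)\psi(t)\le\psi(s)^2+\psi(t)^2$ gives
\begin{equation}\label{schur}
 \frk[W\phi]=\frk[m\psi]\le\int mf\psi^2\dd s=\int W\phi^2\dd s.
\end{equation}
Hence $\beta(W)\le1$.

\emph{Step 2.} Let $W'\ge W$ be admissible. Put $g_n:=\chi_nm$ and $f_n:=Kg_n$. By \eqref{schur}, $\frk[g_n]\le\int\chi_n^2mf<\infty$. By \eqref{rep} the form $\frk$ obeys the Cauchy--Schwarz inequality. Since $\beta(W')\le1$, for $\phi\ge0$ we get
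\[
 \Big(\int W'\phi f_n\dd s\Big)^2=\frk[W'\phi,g_n]^2\le\frk[g_n]\int W'\phi^2\dd s .
\]
Therefore $\int W'f_n^2\le\frk[g_n]$. On the other hand, $(f_n-\chi_nf)^2\ge0$ gives $Wf_n^2\ge2g_nf_n-\chi_n^2mf$. Together these yield
\[
 \int(W'-W)f_n^2\dd s\le\int\chi_n^2mf\dd s-\frk[g_n].
\]
The right-hand side is one half of the integral in \eqref{null}. Since $f_n\to f>0$ almost everywhere, Fatou's lemma shows that $W'=W$ almost everywhere. If $\frk[m]<\infty$, we may take $\chi_n\equiv1$.

\emph{Step 3.} Let $g_n$ now be the indicator function of $(0,\min\{n,L\})$, and let $G_n$ be its primitive. As $\Sigma$ is locally a Lipschitz graph, $\lambda(s)\mapsto G_n(s)-G_n(L)$ is a Lipschitz function with bounded support. It extends to a compactly supported Lipschitz function on $\dC$. By Dirichlet's principle, $\frk[g_n]=\cE[U_{g_n}]<\infty$. For bounded $\Lambda$ this gives $\frk[1]<\infty$. In general, take $m=\sum c_ng_n$ with $c_n>0$ decreasing fast enough.
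\end{proof}

\subsection{Monotone curves and their images under LFTs}

Let $c\in\hC\setminus(\Lambda\cup\{a\})$; the choice $c=b$ is allowed. Put
\[
 \rho(s):=\frac{|\lambda(s)-a|}{|\lambda(s)-c|},\qquad\text{or}\quad\rho(s):=|\lambda(s)-a|\quad\text{if }c=\infty.
\]
Let $h(s)$ be the harmonic measure of $\Lambda_{\ge s}$ in $\Omega$ at the point $c$, and put $h\equiv1$ if $c=b$. For $c\ne b$ we have $0<h<1$, and $h(s)\to0$ as $s\to L$.

\begin{thm}\label{thm:mono}
If $\rho$ is strictly increasing, then the weight
\[
 W(s)=\frac{\rho'(s)}{2\pi\rho(s)\,h(s)}
\]
is admissible and optimal.
\end{thm}

Theorem~B is the case $c=\infty$. Indeed, then $\rho'/(2\pi\rho)=W_0$, and harmonic measure at $\infty$ is the equilibrium measure. The curves of \cite[Thm.~B]{JL} correspond to $c=M(\infty)$, where $M$ is the LFT used there.

\begin{proof}
Put $\tau(s):=\log\rho(s)$ and $m:=\tau'/(2\pi)$. The functions $K$ and $h$ are unchanged when we apply $z\mapsto(z-a)/(z-c)$, or $z\mapsto z-a$ if $c=\infty$, and keep the parameter $s$. So we may assume that $a=0$, $c=\infty$ and $\rho=|\lambda|$. Let $R:=|b|\in(0,\infty]$.

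\emph{Step 1.} We show that
\begin{equation}\label{Kmh}
 Km=h.
\end{equation}
Fix $s$ and consider the holomorphic function
\[
 \Psi:=\frac1\pi\log\frac{\Phi+q(s)}{\Phi-p(s)}=P-\ii\eta\qquad\text{in }\Omega.
\]
Here $P$ is real and $\eta(z)$ is the harmonic measure of $\Lambda_{\le s}$ at $z$. By \eqref{K}, the jump of $P$ at $t\ne s$ is $[P](t)=K(s,t)$.

The function $\Psi$ has a finite Dirichlet integral outside each neighbourhood of $\lambda(s)$. The function $\eta$ extends continuously to $\hC\setminus\{\lambda(s)\}$, and it is locally constant on $\ov\Lambda\setminus\{\lambda(s)\}$. Hence $\eta\in H^1_{\rm loc}(\dC\setminus\{\lambda(s)\})$. The bounded function $\eta$ therefore has a circular mean
\[
 N(x):=\frac1{2\pi}\int_0^{2\pi}\eta(e^{x+\ii\theta})\dd\theta
\]
that is continuous on $\dR$ and locally absolutely continuous on $\dR\setminus\{\tau(s)\}$. Its derivative can be taken under the integral for almost all $x$.

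For $x=\tau(t)$ the circle $|z|=e^x$ meets $\ov\Lambda$ only at $\lambda(t)$, and it separates $a$ from $b$. Traversed counterclockwise, it is thus mapped by $\Phi$ onto a crosscut of $\dH$ from $p(t)$ to $-q(t)$. The Cauchy--Riemann equation $\partial_x\eta=\partial_\theta P$ gives, for almost all $x<\log R$,
\[
 N'(x)=-\frac{K(s,t)}{2\pi},\qquad x=\tau(t).
\]
We have $N(-\infty)=1$. Also $N(x)\to\eta(\infty)=1-h(s)$ as $x\to\log R$. This follows from the mean value property in $\{|z|>R\}$ if $R<\infty$, and from continuity at $b$ if $R=\infty$. Integrating $N'$ and substituting $x=\tau(t)$, we obtain \eqref{Kmh}. By Theorem~\ref{thm:weights}, $W=m/h$ is admissible.

\emph{Step 2.} Put $\Delta:=|\tau(s)-\tau(t)|$. By Lemma~\ref{lem:compare}\,(ii), $K(s,t)\le Ce^{-\Delta/2}$ whenever $\Delta\ge\log64$. Together with $Km\le1$ this gives
\[
 \int_0^LK(s,t)\Delta^2m(t)\dd t\le(\log64)^2+\frac C\pi\int_0^\infty x^2e^{-x/2}\dd x=:C'.
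\]
Take $\chi_n:=\max\{0,1-|\tau|/n\}$. The set $\{|\tau|<n\}$ has $m$-mass at most $n/\pi$, so $\int\chi_n^2\,m\,Km<\infty$. The difference $|\chi_n(s)-\chi_n(t)|$ is at most $\Delta/n$, and it vanishes unless $s$ or $t$ lies in this set. Hence the integral in \eqref{null} is at most $2C'/(\pi n)$, and $W$ is optimal.
\end{proof}

\begin{example}
For the segment $(0,L)$, the choices $c=\infty$ and $c=b$ give the optimal weights
\[
 \frac1{4s\arccos\sqrt{s/L}}\qquad\text{and}\qquad\frac{L}{2\pi s(L-s)}.
\]
Both exceed $W_0=1/(2\pi s)$ everywhere. In particular, optimal weights are not unique.
\end{example}

\begin{example}
For a circular arc, $c=b$ gives the optimal weight $|a-b|/(2\pi|\lambda-a||\lambda-b|)$. If the arc has radius $R$ and angle $2\pi-2\varepsilon$, the minimum of this weight is $(2\pi R)^{-1}\tan(\varepsilon/2)$. This is four times the lower bound for $\ocr$ in \cite[Sec.~4.3]{JL}.
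\end{example}

\subsection{Testing on subarcs}

For bounded $\omega\ge0$ and $J$ as in \eqref{B}, put
\[
 T(\omega):=\sup_J\frac{\frk[\omega\mathbf 1_J]}{\int_J\omega\dd s}.
\]
In view of Theorem~\ref{thm:crit}, the next result implies Theorem~C.

\begin{thm}\label{thm:metric}
With $C_0$ as in Lemma~\ref{lem:metric}, every $0\le\omega\in L^\infty(0,L)$ satisfies
\[
 T(\omega)\le\beta(\omega)\le(1+\sqrt2)^2\,T(\omega),\qquad
 C_0^{-1}B(\omega)\le\beta(\omega)\le13\,B(\omega).
\]
In particular, $1/(13B(1))\le\ocr(\Lambda)\le C_0/B(1)$ for every bounded $\Lambda$.
\end{thm}

\begin{proof}
Testing with multiples of $\mathbf 1_J$ shows that $T(\omega)\le\beta(\omega)$. For $\nu=\nu_\Lambda$, formula \eqref{rep} gives $C_\nu=\beta(\omega)$ and $B_\nu\le T(\omega)$. Lemma~\ref{lem:carleson} completes the first chain of inequalities.

Now let $\nu$ be the image of $\delta^{-2}\mathsf{d}A$ under $\zeta\mapsto I(\zeta)$. Then $B_\nu=B(\omega)$. Lemma~\ref{lem:metric} with $g=\omega\phi$ gives $(\log2)^2\beta(\omega)\le C_\nu\le C_0\beta(\omega)$. It remains to apply Lemma~\ref{lem:carleson} and to note that $(1+\sqrt2)^2/(\log2)^2<13$.
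\end{proof}

\subsection{Chord-arc curves and the segment}

\begin{thm}\label{thm:chord}
Let $\Lambda$ have chord-arc constant $k<\infty$. Then $(8\pi ks)^{-1}$ is admissible. If $L<\infty$, then for all $u\in H^1(\dR^2\setminus\Lambda)$
\begin{equation}\label{hardy}
 \int_{\dR^2}|\nabla u|^2\dd A\ge\frac1{16\pi k}\int_0^L\frac{L}{s(L-s)}\,|[u]|^2\dd s,
\end{equation}
and $\ocr(\Lambda)\ge(4\pi kL)^{-1}$. Two segments of equal length meeting at the angle $2\arcsin(1/k)$ form a curve with chord-arc constant $k$ and $\ocr\le3\pi/(2kL)$.
\end{thm}

\begin{proof}
Let $m(t):=(2\pi t)^{-1}$. For the ray, \eqref{Kmh} says that $\int_0^\infty K_0(s,t)m(t)\dd t=1$. Hence $Km\le4k$ by Lemma~\ref{lem:compare}\,(iii), and $(8\pi ks)^{-1}\le m/Km$ is admissible.

If $L<\infty$, reversing the orientation shows that $(8\pi k(L-s))^{-1}$ is admissible as well. By monotone convergence, each of these weights $W$ satisfies $\int W|[u]|^2\le\int|\nabla u|^2$ on $H^1(\dR^2\setminus\Lambda)$. The average of the two inequalities is \eqref{hardy}. The bound on $\ocr$ follows from $s(L-s)\le L^2/4$.

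For the last claim, scale the curve so that it consists of two unit segments leaving the origin at the angle $\theta=2\arcsin(1/k)\le\pi/k$. Points on different legs at distances $r_1,r_2$ from the origin are at squared distance
\[
 (r_1+r_2)^2\sin^2(\theta/2)+(r_1-r_2)^2\cos^2(\theta/2),
\]
so the chord-arc constant is $k$. Let $u:=\max\{0,1-|z|\}$ in the sector between the legs, and $u:=0$ elsewhere. Then $u\in\cV$, $\cE[u]=\theta/2$ and $\int|[u]|^2=2/3$. Proposition~\ref{prop:best} and Theorem~\ref{thm:crit} give $\ocr\le3\theta/4\le3\pi/(2kL)$, since $L=2$.
\end{proof}

\begin{prop}\label{prop:segment}
Let $E_1$ be the lowest eigenvalue of $(-\mathsf{d}^2/\mathsf{d}x^2)^{1/2}$ on $(-1,1)$ with the exterior Dirichlet condition. A segment of length $L$ has $\ocr=E_1/L$.
\end{prop}

\begin{proof}
By scaling we may take $\Lambda=(-1,1)$ and use $x\in(-1,1)$ as the parameter. Then $p(x)=q(x)=\sqrt{(1+x)/(1-x)}$, and \eqref{K} becomes
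\[
 K(x,y)=\frac2\pi\log\frac{1-xy+\sqrt{(1-x^2)(1-y^2)}}{|x-y|}.
\]
This is twice the classical Green function of the half-Laplacian on $(-1,1)$; see \cite{BGR}. Hence $\beta(1)=2/E_1$, and $\ocr=E_1/2=E_1/L$.
\end{proof}

The value $E_1=1.15777\ldots$ is taken from the two-sided bounds in \cite{KKMS}. The estimates in \cite[Sec.~4.2]{JL} placed $L\,\ocr$ between $1/\pi$ and $\pi/2$.

\section{Remarks and open questions}\label{sec:open}

The Lipschitz assumption served to define $\Op$ and to ensure finiteness in Step~3 of the proof of Theorem~\ref{thm:weights}. Proposition~\ref{prop:best} and the inequalities of Theorem~\ref{thm:metric} hold, with the same proofs, for every Jordan arc in $\hC$ that is locally rectifiable in $\dC$ and has $\infty$ at most as an endpoint. For instance, the jump inequality on $\cV$ with a constant positive weight holds for a bounded rectifiable arc, possibly with cusps, exactly when $B(1)<\infty$. Our methods are planar, so we do not improve the results of \cite{DJL} in higher dimensions.

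The product $L\,\ocr$ has no upper bound, so the segment does not maximize $\ocr$ among curves of a given length. To see this, take a monotone curve with $R=1/(2\pi)$ that is straight for $r<\varepsilon$ and has $W_0(r)=1$ for $r>\varepsilon$. Then $\ocr\ge1$, while $L\ge\int_\varepsilon^R(2\pi r)^{-1}\dd r\to\infty$ as $\varepsilon\to0$. Fixing the endpoints instead leads to a question that we could not answer.

\begin{openA}
Is $\ocr(\Lambda)\le E_1/|a-b|$ for every bounded curve $\Lambda$ with endpoints $a$ and $b$?
\end{openA}

By Theorem~\ref{thm:chord}, the infimum of $kL\,\ocr$ over the curves with a given chord-arc constant $k$ lies between $1/(4\pi)$ and $3\pi/2$.

\begin{openB}
Does this infimum converge as $k\to\infty$, and if so, to what limit?
\end{openB}

\appendix
\section{Proofs of Lemmas~\ref{lem:approx} and~\ref{lem:carleson}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
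Let $v$ be the harmonic polynomial corresponding to $u$. Let $Z$ be the set of the two or three points of the closed disc that correspond to $a$, $b$ and $\infty$. Choose $\chi\in C_0^\infty(\dC)$ equal to $1$ near $0$, and put
\[
 v_n(w):=v(w)-\sum_{z\in Z}\chi(n(w-z))\,(v(w)-v(z)).
\]
Since $v$ is Lipschitz on the disc, $v_n-v$ has Dirichlet integral $O(n^{-2})$. The jumps converge pointwise. By Fatou's lemma, the strict inequality in the lemma holds for $v_n$ when $n$ is large.

Transplant such a $v_n$ back to $\Omega$ and subtract its value at $\infty$. We get a bounded function $\widetilde u\in\cV$ that is smooth in $\Omega$, has bounded support, and is constant near the endpoints of $\Lambda$. Its restrictions to $\Omega_\pm$ belong to $H^1(\Omega_\pm)$ and are continuous up to $\Sigma$, so their traces are their boundary values.

It remains to check that $\widetilde u\in H^1(\dR^2\setminus\Lambda)$. A finite smooth partition of unity splits $\widetilde u$ into pieces of two kinds. Those of the first kind lie in $C_0^\infty(\dR^2)\subset F_\Lambda$. Those of the second kind are $\chi_j\widetilde u$ with $\operatorname{supp}\chi_j\cap\Sigma\subset\Lambda$. For these, approximate $\widetilde u$ in $H^1(\Omega_\pm)$ separately by functions in $\cD(\ov{\Omega_\pm})$ and multiply by $\chi_j$. The products belong to $F_\Lambda$. Hence $\widetilde u$ lies in the form domain, and \eqref{form} is negative on it.
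\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:carleson}]
Testing with multiples of $\mathbf 1_J$ gives $B_\nu\le C_\nu$. For the other inequality, let $\langle\phi\rangle_I$ be the $\mu$-average of $\phi$ over an interval $I$ with $\mu(I)>0$. Let $\phi^*(s)$ be the supremum of these averages over the open intervals containing $s$. The uncentred maximal operator has norm $1+\sqrt2$ in $L^2(\dR)$ \cite{GM}. The distribution function of $\mu$ carries $\mu$ to Lebesgue measure and intervals to intervals, so
\[
 \int(\phi^*)^2\dd\mu\le(1+\sqrt2)^2\int\phi^2\dd\mu.
\]
Put $\mathsf{d}\widetilde\nu(I):=\mu(I)^2\dd\nu(I)$. If $I$ is compact and $\langle\phi\rangle_I>y$, the same holds for a slightly larger open interval. So $I$ lies in one component of the open set $\{\phi^*>y\}$. Exhausting each component by compact intervals, we get
\[
 \widetilde\nu\{I\colon\langle\phi\rangle_I>y\}\le B_\nu\,\mu\{\phi^*>y\}.
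\]
Integration against $2y\dd y$ gives $\int\langle\phi\rangle_I^2\dd\widetilde\nu\le B_\nu\int(\phi^*)^2\dd\mu$, and the claim follows.
\end{proof}

\end{document}
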